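# Short proofs that signaling is hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhaskar, Cheng, Ko and Swamy proved that optimal signaling in Bayesian zero-sum games has no additive PTAS under the planted clique conjecture, and no additive FPTAS unless P = NP. They also proved that signaling in routing games is NP-hard to approximate within any factor below 4/3. We give short, elementary proofs of all three theorems at full strength. The main new tool is a two-paragraph lemma, based on secret sharing, which reduces finding one good posterior to finding a good signaling scheme. It also settles a conjecture of the same authors.

## 1. Introduction

### Definitions

A *Bayesian zero-sum game* consists of a finite set of states, a prior $\lambda$ on them, and an explicit payoff matrix $A^\theta$ with entries in $[-1,1]$ for each state $\theta$. For a distribution $\mu$ on states, put
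$$A^\mu=\sum_\theta\mu_\theta A^\theta,\qquad \operatorname{val}(\mu)=\max_x\min_j\,(x^{\mathsf T}A^\mu)_j,$$
where $x$ ranges over the row player's mixed strategies. Values and optimal strategies are computable by linear programming.

A *signaling scheme* is a finite convex decomposition $\lambda=\sum_\sigma\alpha_\sigma\mu_\sigma$ of the prior into *posteriors*. Its value is $\sum_\sigma\alpha_\sigma\operatorname{val}(\mu_\sigma)$, and $\operatorname{opt}$ denotes the largest such value. An *$\varepsilon$-approximation* is a polynomial-time algorithm that returns a scheme of value at least $\operatorname{opt}-\varepsilon$. We write $[\,\cdot\,]$ for an indicator.

In the *planted clique problem*, we draw $G_0\sim G(n,1/2)$ and an independent, uniformly random set $S$ of $k$ vertices. Adding all edges inside $S$ gives $G$, and the task is to recover $S$ from $G$. The *planted clique conjecture*, as stated in [BCKS], says that for some $k$ with $k=\omega(\log n)$ and $k=o(\sqrt n)$, no probabilistic polynomial-time algorithm succeeds with constant probability.

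### The theorems

These are the three main hardness results of [BCKS] (Theorems 4.4, 4.1 and 5.1 of the arXiv version).

**Theorem 1.** A $1/50$-approximation for signaling in zero-sum games gives a polynomial-time algorithm that recovers a planted clique of any size $k=\omega(\log n)$ with probability $1-o(1)$. Hence the planted clique conjecture rules out a PTAS.

**Theorem 2.** Unless P = NP, signaling in zero-sum games has no additive FPTAS, even for network security games (defined in Section 4).

**Theorem 3.** For every $\varepsilon>0$, it is NP-hard to approximate signaling in routing games (defined in Section 5) within a factor $4/3-\varepsilon$, even with one commodity and linear latencies.

### Previous work

Dughmi [D] introduced zero-sum signaling. Assuming planted clique hardness, he ruled out an FPTAS for explicit games and a PTAS for implicitly given games. Cheng et al. [C+] gave a quasi-polynomial-time approximation scheme.

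Independently of [BCKS], Rubinstein [Ru] ruled out a PTAS under the exponential time hypothesis. He also proved a multiplicative NP-hardness result which, as he notes, rules out an FPTAS for general zero-sum games. His proofs use the PCP theorem, and do not cover planted clique hardness or network security games. I know of no earlier proofs of Theorems 1–3 simpler than those in [BCKS].

### What is new

The three theorems share one difficulty. A solution to a hard problem naturally gives *one* good posterior, but a scheme must decompose the *whole* prior. We remove the machinery previously used to bridge this gap.

| | Proof in [BCKS] | Proof here |
|---|---|---|
| Theorem 1 | Plant $\Theta(n/k)$ overlapping cliques, use random payoff matrices, charge the scheme's value to the cliques, and recover one clique in the presence of the others. | Use Lemma 4, then analyze one posterior and one clique. The reduction is deterministic. |
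| Theorem 2 | Pass to a dual problem by the shallow-cut ellipsoid method with an inexact value oracle. | Glue together shifted copies of the input graph. The reduction is many-one. |
| Theorem 3 | Double the network, convert schemes to tolls, and invoke the inapproximability of optimal tolls [CDR]. | Reduce directly from two disjoint paths, making arc failures rare. |

Lemma 4 also proves the conjecture at the end of Section 4.1 of [BCKS] (Corollary 5). Beyond basic facts about equilibria, we use only Hoeffding's inequality and two classical NP-complete problems. Borrowed ideas are credited where they appear.

## 2. One posterior is enough

**Lemma 4.** Let $A^\theta$, for $\theta\in\mathbb Z_M$, be matrices with entries in $[0,1]$, and let $v^*=\max_\mu\operatorname{val}(\mu)$. In polynomial time one can build a Bayesian zero-sum game such that:

1. some signaling scheme has value at least $v^*/2$;
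2. from any scheme of value $w$, one can compute in polynomial time a $\mu$ with $\operatorname{val}(\mu)\ge 2w$.

In particular, an $\varepsilon$-approximation for signaling finds a $\mu$ with $\operatorname{val}(\mu)\ge v^*-2\varepsilon$.

The idea is to split $\theta$ into a random key $s$ and a ciphertext $\theta+s$, and to let the new state be just one of the two. Each is uniform, whatever the distribution of $\theta$.

*Proof.* The new states are $(\mathrm{key},z)$ and $(\mathrm{cipher},z)$ for $z\in\mathbb Z_M$, with the uniform prior. The row player picks an old row $i$ and a guess $a\in\mathbb Z_M$. The column player picks an old column $j$ and a guess $b\in\mathbb Z_M$. The payoff is
$$[a=z]-[b=z]\quad\text{in state }(\mathrm{key},z),\qquad\quad A^{z-b}(i,j)\quad\text{in state }(\mathrm{cipher},z).$$

(1) Let $\mu^*$ attain $v^*$, with optimal row strategy $x^*$. For $s\in\mathbb Z_M$, let the posterior $\nu_s$ put mass $1/2$ on $(\mathrm{key},s)$ and mass $\mu^*_\theta/2$ on each $(\mathrm{cipher},\theta+s)$. These $M$ posteriors average to the uniform prior. Under $\nu_s$, let the row player guess $a=s$ and play $x^*$. If $b=s$, the key state contributes $0$ and the cipher states contribute at least $v^*/2$. If $b\ne s$, the key state contributes $1/2\ge v^*/2$ and the cipher states contribute at least $0$.

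(2) Given a posterior $\nu$, choose $b$ maximizing $\nu(\mathrm{key},b)$. Let $p$ be the total mass of the cipher states, and put $\mu_\theta=\nu(\mathrm{cipher},\theta+b)/p$, taking any $\mu$ if $p=0$. Let the column player guess $b$ and play optimally for $A^\mu$. Against any row, the key states contribute $\nu(\mathrm{key},a)-\nu(\mathrm{key},b)\le0$, and the cipher states contribute at most $p\operatorname{val}(\mu)$. Doing this for every posterior of the scheme gives
$$w\le\sum_\sigma\alpha_\sigma p_\sigma\operatorname{val}(\mu_\sigma)\le\tfrac12\max_\sigma\operatorname{val}(\mu_\sigma),$$
because $\sum_\sigma\alpha_\sigma p_\sigma=1/2$ is the prior mass of the cipher states. Output the best $\mu_\sigma$. ∎

Random shifts, and a contest in which both players guess the shift, appear in Rubinstein's reduction from constraint satisfaction [Ru]. There the shift is conveyed through pairwise independent bits. The new points here are to make the key itself a state and to obtain an exact reduction for arbitrary games.

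*Threshold signaling* with threshold $\eta$ and precision $\delta$ is the following task [BCKS]. If $v^*\ge\eta+\delta$, find a $\mu$ with $\operatorname{val}(\mu)\ge\eta-\delta$. If $v^*<\eta-\delta$, say so.

**Corollary 5 (conjectured in [BCKS]).** An $\varepsilon$-approximation for signaling in general zero-sum games solves threshold signaling with precision $2\varepsilon$.

*Proof.* Rescale the payoffs from $[-1,1]$ to $[0,1]$ and apply Lemma 4. In the original units, this finds a $\mu$ with $\operatorname{val}(\mu)\ge v^*-4\varepsilon$. Test whether $\operatorname{val}(\mu)\ge\eta-2\varepsilon$. ∎

## 3. Proof of Theorem 1

Assume $n$ is large, and put $d=\lceil2000\ln n\rceil$, so that $d=o(k)$. Identify $G$ and $G_0$ with their adjacency matrices, **with ones on the diagonal**. Write $e(X,Y)=\sum_{u\in X,\,v\in Y}G_{uv}$, and define $e_0$ in the same way from $G_0$.

### The game

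Fix a partition of the vertices into $100d$ blocks whose sizes differ by at most one. The states and the rows are the vertices. A column is a union $J$ of $2d$ blocks, so there are at most $2^{100d}=n^{O(1)}$ columns. Set
$$A^\theta(u,J)=G_{u\theta}\,[u\notin J]\,[\theta\notin J].$$
Thus the row player wins if she picks a neighbor of the state and the column player deletes neither vertex.

This combines Dughmi's defender [D] with Althöfer's use of subsets of a logarithmic-size set as strategies [A]. Recovering the clique from a dense pair of small sets follows the approach of Hazan and Krauthgamer [HK].

### Three facts about the random graph

Hoeffding's inequality [H] says that a sum of independent variables, with ranges of lengths $c_i$, exceeds its mean by $t$ or more with probability at most $\exp(-2t^2/\sum c_i^2)$. It also holds for sampling without replacement from a $0/1$ population. With probability $1-o(1)$, the following three facts hold.

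**(a) Every column $J$ has $|S\cap J|\le k/40$.** Since $|J|\le n/50+2d$, each column fails with probability $\exp(-\Omega(k))$. There are only $\exp(o(k))$ columns.

**(b) All sets $X,Y$ of size $d$ have $e_0(X,Y)\le0.55d^2$.** The mean is at most $d^2/2+d\le0.51d^2$. Apart from the diagonal terms, $e_0(X,Y)$ is a sum of independent edge indicators with coefficients $c_i\le2$ and $\sum c_i\le d^2$, so $\sum c_i^2\le2d^2$. Each pair therefore fails with probability at most $\exp(-d^2/625)$. There are at most $n^{2d}\le\exp(d^2/1000)$ pairs.

**(c) Every $v\notin S$ has at most $2k/3$ neighbors in $S$.** Each vertex fails with probability at most $\exp(-k/18)=o(1/n)$.

Assume (a)–(c) from now on.

### Finding a dense pair

If both the state and the row are uniform on $S$, then by (a) every column gives payoff at least $(39/40)^2>0.95$. So $v^*>0.95$, and Lemma 4 with $\varepsilon=1/50$ finds a $\mu$ with $\operatorname{val}(\mu)\ge0.91$. Compute an optimal row strategy $x$ for $\mu$.

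Let $J$ consist of the $2d$ blocks that are heaviest under $x+\mu$. The total weight is $2$, so every other block has weight at most $1/d$. Setting the coordinates in $J$ to zero therefore gives vectors $x',\mu'$ with entries in $[0,1/d]$ and sums at most $1$. The payoff against $J$ is
$$x'^{\mathsf T}G\mu'\ge0.91.$$

The inner product of $x'$ or $\mu'$ with a nonnegative vector is at most the average of that vector's $d$ largest entries. Let $X$ index the $d$ largest entries of $G\mu'$. Then let $Y$ index the $d$ largest entries of $G\mathbf 1_X$, where $\mathbf 1_X$ is the indicator vector of $X$. We get
$$0.91\le x'^{\mathsf T}G\mu'\le\frac{\mathbf 1_X^{\mathsf T}G\mu'}{d}\le\frac{e(X,Y)}{d^2}.$$

### Recovering the clique

Planting adds at most $|X\cap S|\,|Y\cap S|$ to $e_0(X,Y)$. By (b), this product is at least $0.36d^2$. The AM–GM inequality gives $|X\cap S|+|Y\cap S|\ge1.2d$. Hence the set
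$$W=\{v:\ e(X,\{v\})+e(Y,\{v\})\ge1.2d\}$$
contains $S$.

Moreover, $|W\setminus S|<d$. Indeed, planting changes no edge at a vertex outside $S$, so a set $T\subseteq W\setminus S$ of size $d$ would have $e_0(X,T)+e_0(Y,T)\ge1.2d^2$, contradicting (b).

Thus $k\le|W|<k+d$. Every $v\in S$ has $e(W,\{v\})\ge k$. By (c), every $v\notin S$ has $e(W,\{v\})\le2k/3+d$. Since $d=o(k)$,
$$S=\{v:\ e(W,\{v\})\ge0.9|W|\}.$$
Each of $J,X,Y,W$, and hence $S$, is computed in polynomial time. ∎

## 4. Proof of Theorem 2

A *network security game* [D, BCKS] is given by a simple graph $H$ with adjacency matrix $B$, a number $\rho\ge0$, and a prior. The states, rows and columns are all vertices of $H$, and
$$A^\theta(u,j)=B_{u\theta}-\rho[j=u]-\rho[j=\theta].$$
Consequently,
$$\operatorname{val}(\mu)=\max_x\bigl(x^{\mathsf T}B\mu-\rho\|x+\mu\|_\infty\bigr).$$

As in [BCKS], we start from the NP-complete problem of deciding whether a bipartite graph $G$ contains $K_{r,r}$ [GJ, problem GT24]. Lemma 4 does not preserve the class of network security games, so we build its shifts and keys into the graph.

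**Construction.** Label the left side of $G$ by $\mathbb Z_n$. Assume $1\le r\le n$, and put $q=n+r$. Form $G^+$ by adding $n$ new vertices to each side, each joined to the entire opposite side, including its new vertices. Then $G^+$ contains $K_{q,q}$ if and only if $G$ contains $K_{r,r}$.

Take one copy of $G^+$ for each $s\in\mathbb Z_n$. Glue the copies by identifying the old left vertex $u$ of copy $s$ with the vertex $u+s$ of one shared set $\mathbb Z_n$. All other vertices remain private to their copies. This gives a bipartite graph $H$, with $N$ vertices, say.

The prior puts mass $r/(nq)$ on each of the $n$ shared vertices and mass $1/(nq)$ on each of the $n^2$ private left vertices. Set
$$\delta=\frac1{2qN},\qquad\rho=\delta^2,\qquad\kappa=\frac1q+\frac1{2q^2}<1.$$

**If $G$ contains $K_{r,r}$, then $\operatorname{opt}\ge1-\rho/q$.** Let $U$ be the left side of this biclique. Copy $s$ contains a $K_{q,q}$ whose left side consists of $U+s$ and the copy's $n$ private left vertices. Let $\mu_s$ be uniform on that left side. Taking $x$ uniform on the right side shows that $\operatorname{val}(\mu_s)\ge1-\rho/q$. Every shared vertex lies in exactly $r$ of the sets $U+s$, so the $\mu_s$ average to the prior.

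**If $\operatorname{opt}>1-\rho\kappa$, then $G$ contains $K_{r,r}$.** We first threshold, as in [BCKS, Theorem 4.3]. Some $\mu$ and $x$ satisfy $x^{\mathsf T}B\mu-\rho\|x+\mu\|_\infty>1-\rho\kappa$, and so
$$\|x+\mu\|_\infty<\kappa\qquad\text{and}\qquad x^{\mathsf T}B\mu>1-\delta^2.$$
In each of $x$ and $\mu$, the entries of size at least $\delta$ sum to at least $1-1/(2q)>(q-1)\kappa$. By the first inequality, each vector has at least $q$ such entries. By the second, $B_{uv}=1$ whenever $x_u\ge\delta$ and $\mu_v\ge\delta$. So $H$ contains $K_{q,q}$.

Since $q>n$, the left side of this biclique contains a private vertex of some copy. The right side then lies in that copy. All right vertices are private, so the whole biclique lies in that copy. Hence $G$ contains $K_{r,r}$.

The two thresholds differ by $\rho/(2q^2)$, which is inverse polynomial. Running an FPTAS with half this error and evaluating its scheme therefore decides an NP-complete problem in polynomial time. ∎

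## 5. Proof of Theorem 3

In a single-commodity *routing game*, one unit of flow travels from $s$ to $t$ in a directed graph. In each state, each arc has a linear latency $ax+b$, where $a,b\ge0$ and $x$ is the flow on the arc. Under a posterior $\mu$, the players face the expected latencies.

A *Nash flow* uses only paths of minimum latency, and $\operatorname{val}(\mu)$ now denotes this latency. It is well defined [RT] and is computable by convex quadratic programming. The principal minimizes $\sum_\sigma\alpha_\sigma\operatorname{val}(\mu_\sigma)$, and $\operatorname{opt}$ now denotes the minimum.

We reduce from the following NP-complete problem [FHW]. Given a digraph $D$ with $m\ge1$ arcs and distinct vertices $s_1,t_1,s_2,t_2$, are there vertex-disjoint paths $P_1$ from $s_1$ to $t_1$ and $P_2$ from $s_2$ to $t_2$? We use Roughgarden's network [Ro] with one extra arc, and the lower bound adapts the network design and toll arguments of [Ro, CDR].

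**Construction.** Add vertices $s,t$ and five arcs whose latencies do not depend on the state:

| Arc | $ss_1$ | $ss_2$ | $t_1t$ | $t_2t$ | $st$ |
|---|---|---|---|---|---|
| Latency | $1$ | $x$ | $x$ | $1$ | $2$ |

We may take $\varepsilon\in(0,1/3)$ rational. With probability $1-\varepsilon$, all arcs of $D$ have latency $0$. Otherwise one uniformly random arc of $D$ *fails* and has latency $m/\varepsilon$, while the others have latency $0$. The arc $st$ ensures that $\operatorname{val}(\mu)\le2$ for every $\mu$.

**If the paths exist, then $\operatorname{opt}\le(3+\varepsilon)/2$.** Announce whether an arc of $P_1\cup P_2$ has failed. With probability at least $1-\varepsilon$, the answer is no. In that case the arcs of $P_1\cup P_2$ have latency $0$. Every other arc of $D$ has failed with posterior probability at least $\varepsilon/m$, so its expected latency is at least $1$.

Send half the flow through each $P_i$. Both routes have latency $3/2$. Any other route is the arc $st$, or uses another arc of $D$ and has latency at least $\frac12+1+\frac12=2$. So this is a Nash flow. The scheme costs at most $\frac32(1-\varepsilon)+2\varepsilon=(3+\varepsilon)/2$.

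**If the paths do not exist, then $\operatorname{opt}=2$.** Suppose some posterior has a Nash flow of latency $L<2$. Say that a route has *type $ij$* if it starts with $ss_i$ and ends with $t_jt$. The arc $st$ and all routes of type 12 have latency at least $2$, so they are unused.

Some route of type 11 is used. Otherwise all flow uses $ss_2$, so routes of type 22 have latency at least $2$ and are unused. All flow then has type 21, and its latency is at least $2$, a contradiction. Symmetrically, considering the arc $t_1t$, some route of type 22 is used.

These two used routes must meet at a vertex of $D$. Swapping their tails there gives two $s$–$t$ walks, of types 12 and 21, with total latency $2L$. The first has latency at least $2$, and the second at least $L$. So $L\ge2$, a contradiction.

Finally, $(4/3-\varepsilon)(3+\varepsilon)/2<2$. A $(4/3-\varepsilon)$-approximation therefore distinguishes the two cases. ∎
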